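\documentclass[11pt]{amsart}
\usepackage{geometry, amssymb, hyperref}
\usepackage[all]{xy}

\newcommand{\Aex}{A^{\%}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bAex}{\mathbf{A}^{\%}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Rex}{\mathcal{R}^{\%}}
\newcommand{\ehom}{\chi^{h}}
\newcommand{\etop}{\chi^{t}}
\newcommand{\esh}{\chi^{sh}}
\newcommand{\ttop}{\tau^{t}_{\rho}}
\newcommand{\cl}[1]{\langle #1\rangle}
\DeclareMathOperator{\Sh}{Sh}
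\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Homeo}{\mathrm{Homeo}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{nn}[theorem]{}

\title[Additivity and universality]{Additivity of topological torsion and universality of the topological Euler characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

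\begin{document}

\begin{abstract}
Badzioch and Dorabia{\l}a proved that the topological Euler characteristic and Reidemeister torsion of Dwyer, Weiss and Williams are additive when a bundle of closed manifolds is cut along a hypersurface. We extend both invariants to families of compact Euclidean neighborhood retracts, and prove an inclusion--exclusion formula for all finite decompositions. We also prove a converse: in a range which grows with the fiber dimension $d$, every additive invariant of topological manifold bundles factors uniquely through the Euler characteristic. This settles a conjecture of Raptis and Steimle. We express the range in terms of concordance stability for discs. Rationally it is at least $d-3$ for $d\geq 11$, with equality for even $d\geq 14$.
\end{abstract}

\maketitle

\section{Introduction}
\label{INTRO}

The Euler characteristic and the Reidemeister torsion of a finite complex can be computed from a decomposition of the complex into pieces. Dwyer, Weiss and Williams \cite{DWW} constructed versions of both invariants for a bundle $p\colon E\to B$ of compact topological manifolds. Let $A(X)$ be Waldhausen's algebraic $K$-theory of a space $X$, and let
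$$\alpha\colon \Aex(X)=\Omega^{\infty}(X_{+}\wedge \bA(\ast))\to A(X)$$
be the assembly map. Applying these functors to the fibers of $p$ and taking sections gives spaces $\Aex(p)$ and $A(p)$. The homotopy Euler characteristic $\ehom(p)\in A(p)$ depends only on the underlying fibration. The bundle structure determines a lift $\etop(p)\in\Aex(p)$, the topological Euler characteristic. If a local system $\rho$ of $R$-modules makes the fibers acyclic, then $\etop(p)$ lifts further to the homotopy fiber $\Phi^{t}_{\rho}(p)$ of a map $\Aex(p)\to\Map(B,K(R))$. This lift $\ttop(p)$ is the topological Reidemeister torsion.

Additivity is one of the two axioms by which Igusa characterized higher torsion \cite{Ig2}. Badzioch and Dorabia{\l}a \cite{BD} proved it for $\etop$ and $\ttop$ when the fibers are closed manifolds, split in two along a submanifold of codimension one. Additivity theorems were later obtained for smooth torsion \cite{BDKW} and for the parametrized Whitehead torsion of manifold bundles \cite{St}. Raptis and Steimle \cite{RS3} constructed a lift of $\ehom(p)$ which is coherently additive under cutting along hypersurfaces. They left open whether it agrees with $\etop(p)$, and conjectured that it is universal in a range.

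Our first result removes from the theorem of \cite{BD} the assumptions that the fibers are manifolds, that the families are locally trivial, and that the pieces are embedded.

\begin{definition}
\label{DECOMP}
A map $p\colon E\to B$ to a CW complex is an \emph{ENR family} if for each singular simplex $\sigma\colon\Delta^{n}\to B$ the pullback $E_{\sigma}$ is homeomorphic over $\Delta^{n}$ to a compact subset of some $\RR^{N}\times\Delta^{n}$ which is a fiberwise retract of a neighborhood.

A \emph{decomposition} of $p$ is a commutative cube of ENR families $p_{S}\colon E_{S}\to B$, indexed by the subsets $S\subseteq\{1,\dots,r\}$, with fiberwise maps $E_{T}\to E_{S}$ for $S\subseteq T$, such that $p_{\emptyset}=p$ and the following holds. If $j_{S}\colon E_{S}\to E$ denotes the structure map, then for every $e\in E$ the cube of \v{C}ech cochain complexes $\check C^{\ast}(j_{S}^{-1}(e);\ZZ)$ has acyclic total complex.
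\end{definition}

Every fiber bundle whose fiber is a compact Euclidean neighborhood retract (ENR) is an ENR family. The condition on point inverses holds in each of the following cases:
\begin{itemize}
\item $E=E_{1}\cup\dots\cup E_{r}$ and $E_{S}=\bigcap_{i\in S}E_{i}$;
\item $E$ is the pushout of fiberwise maps $E_{1}\leftarrow E_{12}\to E_{2}$, one of which is injective;
\item $r=1$ and $E_{1}\to E$ has \v{C}ech acyclic point inverses, for instance it is cell-like.
\end{itemize}
The splittings of \cite{BD} belong to the first case, with $r=2$.

\begin{theorem}
\label{MAIN}
The topological Reidemeister torsion extends from bundles of compact manifolds to ENR families, compatibly with pullbacks, so that the following holds. Let $\{p_{S}\}$ be a decomposition of an ENR family $p\colon E\to B$, and let $\rho$ be a local system of finitely generated projective $R$-modules on $E$. Suppose that for each $S\neq\emptyset$ the fibers of $p_{S}$ are acyclic with coefficients in $j_{S}^{\ast}\rho$. Then the fibers of $p$ are $\rho$-acyclic, and there is a preferred homotopy class of paths in $\Phi^{t}_{\rho}(p)$ from $\ttop(p)$ to
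$$\sum_{S\neq\emptyset}(-1)^{|S|-1}\, j_{S\ast}\ttop(p_{S}).$$
\end{theorem}

It would not be enough to assume that the cube is fiberwise homotopy cocartesian. For $r=1$ that would make torsion a homotopy invariant, which fails for lens spaces. As in \cite{BD}, the formula refines one for the Euler characteristic.

\begin{theorem}
\label{MAIN2}
The lift $\etop$ of $\ehom$ extends from bundles of compact manifolds to ENR families, compatibly with pullbacks. Every decomposition $\{p_{S}\}$ of an ENR family $p$ determines a preferred homotopy class of paths in $\Aex(p)$ from $\etop(p)$ to $\sum_{S\neq\emptyset}(-1)^{|S|-1} j_{S\ast}\etop(p_{S})$.
\end{theorem}

Our other results show that, in a range, $\etop$ accounts for all additive invariants of manifold bundles. Let $\xi$ be a topological $\RR^{d}$-bundle over a space $X$. Consider the cobordism category of topological $d$-manifolds with free boundary and tangential $\xi$-structure \cite{GLK}. The loop space of its classifying space is the infinite loop space of a connective spectrum $\bC(\xi)$. By an \emph{additive invariant} with values in a spectrum $\bT$ we mean a map of spectra $\bC(\xi)\to\bT$. It assigns a class in $\bT^{0}(B)$ to each bundle of compact $\xi$-manifolds over $B$, together with coherent additivity paths for cuts along hypersurfaces. Raptis and Steimle \cite{RS3} constructed an additive invariant
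$$\chi_{\xi}\colon\bC(\xi)\to\bAex(X)=X_{+}\wedge\bA(\ast),$$
which they denote by $\tau^{\%}$. The next two theorems answer their two questions.

\begin{theorem}
\label{COMPARE}
For every bundle $p$ of compact topological $d$-manifolds, the lift of $\ehom(p)$ defined by the maps $\chi_{\xi}$ agrees with the lift $\etop(p)$ of Dwyer, Weiss and Williams.
\end{theorem}

Let $P(D^{n})$ be the space of smooth concordances of the disc, and put $\mathcal P(\ast)=\colim_{n}P(D^{n})$.

\begin{theorem}
\label{UNIV}
Let $d\geq 7$ and $2\leq k\leq d$. The map $\chi_{\xi}$ is $k$-connected for all $\RR^{d}$-bundles $\xi$ if and only if $P(D^{d-1})\to\mathcal P(\ast)$ is $(k-2)$-connected. Moreover:
\begin{itemize}
\item[1)] $\chi_{\xi}$ is $k$-connected if $d\geq\max(2k+4,\,3k-1)$;
\item[2)] $\chi_{\xi}$ is rationally $(d-3)$-connected if $d\geq 11$;
\item[3)] if $d\geq 14$ is even and $X$ is a point, then $\chi_{\xi}$ is not rationally $(d-2)$-connected.
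\end{itemize}
\end{theorem}

Part 1) proves the conjecture of \cite{RS3} that $\chi_{\xi}$ becomes highly connected as $d$ grows. We do not find the numerical value of the best integral range. By the first assertion of the theorem, this leads to the open problem of the concordance stable range of discs.

\begin{corollary}
\label{CLASSIFY}
Let $k\geq 2$ and $d\geq\max(2k+4,3k-1)$. If $\pi_{i}\bT=0$ for $i\geq k$, then every additive invariant $\bC(\xi)\to\bT$ factors through $\chi_{\xi}$, uniquely up to homotopy. Also, for $d\geq 11$ and $j\leq d-4$ the additive invariants with values in rational cohomology of degree $j$ form the vector space
$$H^{j}(X;\QQ)\oplus\bigoplus_{i\geq 1}H^{j-4i-1}(X;\QQ).$$
\end{corollary}

Several ideas in the proofs come from earlier work. The use of strongly continuous functors on sheaves to represent the Euler characteristic of a single compact ENR is due to Bartels and Nikolaus, and the relation of this to assembly is due to Bartels, Efimov and Nikolaus; see the account in \cite{Ha}. Section \ref{SHEAVES} is a version of their construction with parameters. Ramzi, Volpe and Wolf have announced a related construction of transfers, and Lurie \cite{Lu3} treats families of polyhedra by means of constructible sheaves. The passage to discrete groups in Section \ref{FLAT} follows \cite{DWW} and \cite{BD}. Finally, the computation in \cite{GLK} and Waldhausen's description of $\Top(d)/\Top(d-1)$ \cite{Wa2} already indicate that the source and target of $\chi_{\xi}$ agree abstractly in a range when $X$ is a point. The issue in Theorem \ref{UNIV} is whether this particular map realizes the agreement.

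\begin{nn}{\bf Organization of the paper.}
Section \ref{REVIEW} fixes notation. In Sections \ref{SHEAVES} and \ref{PARAM} we construct a lift of $\ehom$ for ENR families and prove that it is additive. In Section \ref{FLAT} we identify it, for manifold bundles, with the lifts of \cite{DWW} and \cite{RS3}. This gives Theorems \ref{MAIN2} and \ref{COMPARE}. Section \ref{DISCS} expresses the difference between the smooth and topological cobordism categories in terms of $h$-cobordisms on a disc, and Section \ref{UNIVERSAL} deduces Theorem \ref{UNIV}. Theorem \ref{MAIN} is proved in Section \ref{TORSION}, which does not depend on Sections \ref{DISCS} and \ref{UNIVERSAL}.
\end{nn}

\section{Euler characteristics and torsion}
\label{REVIEW}

We collect here the facts from \cite{DWW} and \cite[\S2]{BD} that will be needed. We use the language of $\infty$-categories, so limits, colimits and fibers of maps of homotopy types are homotopy invariant. A map is $k$-connected if it is bijective on $\pi_{i}$ for $i<k$ and onto for $i=k$. The infinite loop spaces of the connective spectra $\bK$, $\bA$, $\bAex$ are written $K$, $A$, $\Aex$. We denote by $\cE$ the ordinary category of compact ENRs. Thus $\cE(Y,X)$ is a set, while $\Map(Y,X)$ is a space.

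\begin{nn}{\bf The homotopy Euler characteristic.}
Let $\cA(X)$ be the $\infty$-category of compact parametrized spectra over $X$, so that $\bA(X)=\bK(\cA(X))$. A retractive space corresponds to its fiberwise suspension spectrum. In particular, for $f\colon Y\to X$ the retractive space $Y\sqcup X$ corresponds to $f_{!}\bS$. For a fibration $p\colon E\to B$ and a functor $G$ on the $\infty$-category of spaces, put
$$G(p)=\lim_{b\in B}G(E_{b}).$$
When the fibers are finitely dominated, their constant sphere spectra define $\ehom(p)\in A(p)$. A \emph{lift} of $\ehom(p)$ is a point in the fiber of $\alpha\colon\Aex(p)\to A(p)$ over $\ehom(p)$.
\end{nn}

\begin{nn}{\bf The topological Euler characteristic.}
\label{DWWLIFT}
For $X\in\cE$ there is a Waldhausen category $\Rex(X)$ with a natural map $\bK(\Rex(X))\to\bAex(X)$. Compact ENRs which are retractive over $X$ define objects of $\Rex(X)$. Among these, homeomorphisms are weak equivalences, and attaching a manifold along a part of its boundary is a cofibration. Composing with $\alpha$ amounts to regarding these objects just as retractive spaces.

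If a discrete group acts on a compact manifold $M$, then the object $M\sqcup M$ of $\Rex(M)$ defines a homotopy fixed point in $\Aex(M)$. This gives the lift $\etop(p)$ for bundles with discrete structure group. An arbitrary bundle of compact manifolds acquires such a structure group after pullback along an acyclic map $B'\to B$. This pullback induces equivalences on $\Aex(p)$ and $A(p)$, since they are section spaces of parametrized spectra. In this way $\etop(p)$ is defined in general, compatibly with pullbacks.
\end{nn}

\begin{nn}{\bf Torsion.}
\label{TORSIONDEF}
A local system $\rho$ on $E$ as in Theorem \ref{MAIN} defines exact functors $L_{\rho}\colon\cA(E_{b})\to\Perf(R)$, natural in $b$, which send the constant sphere spectrum to $C_{\ast}(E_{b};\rho)$. Put
$$\Phi^{t}_{\rho}(p)=\fib\big(\Aex(p)\xrightarrow{\alpha}A(p)\xrightarrow{L_{\rho}}\Map(B,K(R))\big).$$
If the fibers are $\rho$-acyclic, the equivalences $0\to C_{\ast}(E_{b};\rho)$ trivialize $L_{\rho}\ehom(p)$. Any lift of $\ehom(p)$ then determines a point of $\Phi^{t}_{\rho}(p)$. For the lift $\etop(p)$ this point is $\ttop(p)$.
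\end{nn}

\section{Families over a simplex}
\label{SHEAVES}

In this section we construct stable $\infty$-categories whose $K$-theory maps to $\bAex(X)$, and in which decompositions become cocartesian cubes.

\begin{nn}{\bf Sheaves and their $K$-theory.}
For a locally compact Hausdorff space $X$ let $\Sh(X)$ be the dualizable $\infty$-category of sheaves of spectra on $X$. A functor is \emph{strongly continuous} if it has a right adjoint which preserves colimits. Such functors between stable $\infty$-categories are closed under composition, finite limits, finite colimits and retracts. If $f$ is a proper map, then $f_{\ast}$ preserves colimits and commutes with base change. In particular $f^{\ast}$ is strongly continuous. On a compact subset of $\RR^{N}$ equivalences of sheaves are detected on stalks, and the global sections of the constant sheaf $\bS$ are bounded below. See \cite[\S\S7.2--7.3]{Lu1} and \cite{Vo}.

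Let $\cC$ range over small idempotent complete stable $\infty$-categories, and write $\Sh(X;\cC)=\Sh(X)\otimes\Ind\cC$. Let $\KK$ be Efimov's extension of nonconnective $K$-theory to dualizable $\infty$-categories and strongly continuous functors \cite{Ef}. It satisfies $\KK(\Ind\cC)=\KK(\cC)$ and has natural products $\KK(\cC)\wedge\KK(\cD)\to\KK(\Ind\cC\otimes\cD)$. We use two theorems about it.
\begin{itemize}
\item[(K1)] For $X\in\cE$ we have $\KK(\Sh(X;\cC))\simeq\KK(\cC)^{X}$, naturally in $X$ and $\cC$ \cite[Theorem 0.2]{Ef}.
\item[(K2)] The spectrum $\Nat(\KK,\KK)$ of endomorphisms of the functor $\cC\mapsto\KK(\cC)$ is equivalent to $\KK(\bS)=\bA(\ast)$, by evaluation on the class of $\bS$. This is the Yoneda lemma applied to the corepresentability theorem of \cite[\S9]{BGT}.
\end{itemize}
\end{nn}

The following lemma is well known.

\begin{lemma}
\label{COMPACT}
For $X\in\cE$, the compact objects of $\Sh(X;\cC)$ are the locally constant sheaves with stalks in $\cC$.
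\end{lemma}

\begin{proof}
Let $F$ be locally constant with stalks in $\cC$. Cover $X$ by finitely many compact sets on which $F$ is constant. Then $\Hom(F,-)$ is a finite limit of functors $\Hom(c,\Gamma(Z;-))$ with $c\in\cC$ and $Z$ compact, so it preserves colimits.

Conversely, let $F$ be compact. Its stalk $F_{x}$ is compact because $x^{\ast}$ is strongly continuous. For any sheaf $F'$ the skyscraper $x_{\ast}F'_{x}$ is the filtered colimit of the direct images of $F'|_{Z}$, over the compact neighborhoods $Z$ of $x$. Hence $\Hom(F_{x},F'_{x})=\colim_{Z}\Hom(F|_{Z},F'|_{Z})$. The same holds with the constant sheaf on $F_{x}$ in place of $F$. So the identity of $F_{x}$ extends to an equivalence of these two sheaves near $x$.
\end{proof}

These sheaves form the $\infty$-category $\cC^{X}$ of local systems, and their global sections are computed by the limit over $X$ \cite[Appendix A]{Lu2}.

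\begin{definition}
For $X\in\cE$ let $\cG_{n}(X)$ be the opposite of the $\infty$-category of strongly continuous functors $\Sh(X)\to\Sh(\Delta^{n})$.
\end{definition}

This is a small stable $\infty$-category. Pullback of sheaves makes it a functor of $(X,[n])\in\cE\times\Delta^{op}$. Evaluation gives a strongly continuous pairing
\begin{equation}
\label{PAIRING}
\Ind(\cG_{n}(X)^{op})\otimes\Sh(X;\cC)\to\Sh(\Delta^{n};\cC),
\end{equation}
which by Lemma \ref{COMPACT} restricts to $\cG_{n}(X)^{op}\times\cC^{X}\to\cC^{\Delta^{n}}\simeq\cC$.

The $\infty$-category $\cA(X)$ is the free idempotent complete stable $\infty$-category on the space $X$. Since a space is canonically equivalent to its opposite, the same is true of $\cA(X)^{op}$. Thus $\cA(X)^{op}$ corepresents the functor $\cC\mapsto\Map(X,\cC^{\simeq})$, with universal element $u\colon x\mapsto x_{!}\bS$. Pairing with $u$ defines an exact functor
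$$\ell\colon\cG_{n}(X)\to\cA(X),$$
which is natural in $X$ and $[n]$ by the Yoneda lemma.

\begin{proposition}
\label{INDEX}
There are maps $c\colon\bK(\cG_{n}(X))\to\bAex(X)$ and homotopies $\alpha c\simeq\bK(\ell)$, natural in $X$ and $[n]$.
\end{proposition}

\begin{proof}
We identify the $K$-theory of an $\infty$-category with that of its opposite. By (K1) we have $\KK(\Sh(\Delta^{n};\cC))\simeq\KK(\cC)$, so the pairing (\ref{PAIRING}) induces a map
$$c\colon\bK(\cG_{n}(X))\to\Nat\big(\KK(\Sh(X;-)),\KK\big)\simeq\Nat(\KK^{X},\KK)\simeq X_{+}\wedge\bA(\ast).$$
The last equivalence uses (K2) and the dualizability of $\Sigma^{\infty}X_{+}$.

Local systems are compact sheaves, so there is a map $\Sigma^{\infty}\Map(X,\cC^{\simeq})_{+}\to\KK(\Sh(X;\cC))$, natural in $X$ and $\cC$. Restriction along it, followed by the Yoneda equivalence, gives a natural map
$$a\colon X_{+}\wedge\bA(\ast)\simeq\Nat\big(\KK(\Sh(X;-)),\KK\big)\to\KK(\cA(X)^{op}).$$
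It is evaluation on the class of $u$. For $X=\ast$ it is the identity by (K2). A natural map out of a homology theory is determined by its value at a point, so $a$ is the assembly map. Finally, the product with the class of an object is the map induced by the exact functor which pairs with that object, naturally in the object and the pairing. Hence $ac$ is induced by $\ell$. Since the sources are connective, we may replace $\KK(\cA(X))$ by its connective cover $\bA(X)$.
\end{proof}

Next we produce objects of $\cG_{n}(X)$.

\begin{lemma}
\label{OBJECT}
Let $q\colon Y\to\Delta^{n}$ be an ENR family, and let $f\colon Y\to X$ be a map with $X\in\cE$. Then $q$ is a fibration, the functor $q_{\ast}f^{\ast}$ is an object $\cl{Y}$ of $\cG_{n}(X)$, and $\ell\cl{Y}\simeq f_{!}\bS$. The object and the equivalence are functorial for maps $Y\to Y'$ over $X\times\Delta^{n}$, and compatible with change of $X$ and $[n]$.
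\end{lemma}

\begin{proof}
Let $O\subseteq\RR^{N}\times\Delta^{n}$ be an open set which retracts fiberwise onto $Y$. Given $t\in\Delta^{n}$, choose a finite cubical complex $Q\subseteq O_{t}$ which is a neighborhood of $Y_{t}$. By compactness, $Y|_{V}\subseteq Q\times V\subseteq O$ for some open neighborhood $V$ of $t$. We obtain a fiberwise retraction $\pi\colon Q\times V\to Y|_{V}$. Thus $q$ is locally a fibration, and hence a fibration.

Strong continuity of $q_{\ast}$ can also be checked locally on $\Delta^{n}$, because its right adjoint $q^{!}$ commutes with restriction to open subsets. Over $V$ the functor $q_{\ast}$ is a retract of $\mathrm{pr}_{\ast}\pi^{\ast}$, where $\mathrm{pr}\colon Q\times V\to V$ is the projection. As $\pi$ is proper, it suffices to treat $\mathrm{pr}_{\ast}$. The Mayer--Vietoris property for closed covers reduces this to the case of a cube, and so to the case $Q=[0,1]$. There $\mathrm{pr}^{!}F$ is the extension by zero of $\Sigma\,\mathrm{pr}^{\ast}F$ from $(0,1)\times V$, which preserves colimits in $F$. This shows that $q_{\ast}f^{\ast}$ is strongly continuous.

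Functoriality in $Y$ comes from the units of the adjunctions, and compatibility with $[n]$ from proper base change. For a local system $\lambda$ on $X$ we have natural equivalences
$$\Gamma(\Delta^{n};q_{\ast}f^{\ast}\lambda)\simeq\Gamma(Y;f^{\ast}\lambda)\simeq\lim_{y\in Y}\lambda(f(y)).$$
For $\lambda=u$ this is a limit in $\cA(X)^{op}$. As an object of $\cA(X)$ it is $\colim_{y}f(y)_{!}\bS=f_{!}\bS$.
\end{proof}

\begin{lemma}
\label{DESCENT}
In the situation of Lemma \ref{OBJECT}, let $\{Y_{S}\}$ be a decomposition of $q$. Then the cube $S\mapsto\cl{Y_{S}}$ is cocartesian in $\cG_{n}(X)$.
\end{lemma}

\begin{proof}
We have $\cl{Y_{S}}=q_{\ast}j_{S\ast}j_{S}^{\ast}f^{\ast}$. So it is enough to show that the cube $j_{S\ast}j_{S}^{\ast}F$ is cartesian for each $F\in\Sh(Y)$. By proper base change its stalk at $e\in Y$ is the cube
$$\Gamma(j_{S}^{-1}(e);F_{e})\simeq\Gamma(j_{S}^{-1}(e);\bS)\wedge F_{e}.$$
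The total fiber of the cube $\Gamma(j_{S}^{-1}(e);\bS)$ is bounded below, since the point inverses are compact subsets of Euclidean spaces. Its smash product with $H\ZZ$ vanishes by Definition \ref{DECOMP}. Hence it is zero.
\end{proof}

\section{The parametrized sum formula}
\label{PARAM}

We now pass from simplices to an arbitrary ENR family $p\colon E\to B$. By Lemma \ref{OBJECT} such a family is a Serre fibration. For $X\in\cE$ let $T_{p}(X)$ be the simplicial set whose $n$-simplices are the pairs of maps $\sigma\colon\Delta^{n}\to B$ and $f\colon E_{\sigma}\to X$. Regard $T_{p}$ as a functor from $\cE\times\Delta^{op}$ to sets, and let $\cJ_{p}$ be its category of elements. The objects of $\cJ_{p}$ are the tuples $(X,n,\sigma,f)$.

\begin{lemma}
\label{YONEDA}
Let $G$ be a functor from the $\infty$-category of spaces to a complete $\infty$-category. Then $\lim_{\cJ_{p}}G(X)\simeq G(p)$, naturally in $G$ and compatibly with fiberwise maps and pullbacks.
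\end{lemma}

\begin{proof}
We may assume that $G$ takes values in spaces. The limit is then the space of natural transformations $|T_{p}|\to G$ of functors on $\cE$.

The projection from $T_{p}(X)$ to the singular complex of $B$ is a Kan fibration. Indeed, for a horn $\Lambda\subset\Delta^{n}$ the inclusion $E_{\sigma}|_{\Lambda}\subset E_{\sigma}$ is a homotopy equivalence of compact ENRs, so it has a retraction. The fiber over $b$ is $\Map(E_{b},X)$. It follows that for the family $p_{m}\colon E\times\Delta^{m}\to B$ the map $T_{p}(X)\to T_{p_{m}}(X)$ is a weak equivalence. Realizing in the direction of $m$ we get
$$|T_{p}(X)|\simeq\colim_{\sigma}\Map(E_{\sigma},X).$$
For $Y\in\cE$ we have $\Map(Y,-)\simeq|\cE(Y\times\Delta^{\bullet},-)|$. Since $G$ is homotopy invariant, the Yoneda lemma shows that the transformations $\Map(Y,-)\to G$ form the space $G(Y)$. The limit is therefore $\lim_{\sigma}G(E_{\sigma})\simeq G(p)$.
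\end{proof}

Put $\cG(p)=\lim_{\cJ_{p}}\cG_{n}(X)$. This is a stable $\infty$-category in which finite colimits are formed componentwise. The objects $\cl{E_{\sigma}}\in\cG_{n}(X)$ define an object $\cl{p}\in\cG(p)$. Proposition \ref{INDEX} and Lemma \ref{YONEDA} give a commutative square
\begin{equation}
\label{SQUARE}
\xymatrix{
K(\cG(p))\ar[r]^{c}\ar[d]_{\ell} & \Aex(p)\ar[d]^{\alpha}\\
K(\cA(p))\ar[r] & A(p)
}
\end{equation}
in which the horizontal maps use the canonical map from the $K$-theory of a limit to the limit of the $K$-theories. The square is natural for pullbacks. It is also natural for a fiberwise map $j\colon E'\to E$ of ENR families, through the map $T_{p}\to T_{p'}$ which sends $f$ to $fj$.

By Lemma \ref{OBJECT}, $\ell\cl{p}$ is the family of constant sphere spectra. So (\ref{SQUARE}) exhibits
$$\esh(p):=c\cl{p}$$
as a lift of $\ehom(p)$, compatible with pullbacks.

\begin{proposition}
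\label{SUM}
A decomposition $\{p_{S}\}$ of $p$ determines a preferred homotopy class of paths in $K(\cG(p))$ from $\cl{p}$ to $\sum_{S\neq\emptyset}(-1)^{|S|-1}j_{S\ast}\cl{p_{S}}$.
\end{proposition}

\begin{proof}
The component of $j_{S\ast}\cl{p_{S}}$ at $(X,n,\sigma,f)$ is the object $\cl{(E_{S})_{\sigma}}$ formed with the map $fj_{S}$. By Lemma \ref{DESCENT} the objects $j_{S\ast}\cl{p_{S}}$ form a cocartesian cube with last vertex $\cl{p}$. The skeletal filtration of the colimit of the punctured cube is then a filtration of $\cl{p}$ with quotients
$$\Sigma^{i-1}\bigoplus_{|S|=i}j_{S\ast}\cl{p_{S}},\qquad i=1,\dots,r.$$
Each cofiber sequence $x\to y\to z$ is a $2$-simplex of the $S_{\bullet}$-construction and gives a path from $y$ to $x+z$. In particular, $x\to 0\to\Sigma x$ identifies $\Sigma x$ with $-x$. Concatenating these paths proves the claim.
\end{proof}

\begin{remark}
\label{FLATSH}
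Suppose that $p$ is a bundle with fiber $M$ and discrete structure group. Then each $E_{\sigma}$ has a canonical product structure $M_{\sigma}\times\Delta^{n}$, with $M_{\sigma}\cong M$. Consider the subfunctor of $T_{p}$ formed by the maps $f$ which factor through $M_{\sigma}$. Under Lemma \ref{YONEDA}, restriction to this subfunctor is the equivalence $\lim_{\sigma}G(E_{\sigma})\to\lim_{\sigma}G(M_{\sigma})$. For such $f$ the object $\cl{E_{\sigma}}$ is the degeneracy of $\cl{M_{\sigma}}\in\cG_{0}(X)$. Hence $\esh(p)$ is the lift associated with the homotopy fixed point $\cl{M}$ of $\cG_{0}(M)$.
\end{remark}

\section{Flat cobordisms}
\label{FLAT}

Our aim here is to prove that $\esh$ extends $\etop$. We show that each of them comes from a natural lift of one and the same map $\bC(\xi)\to\bA(X)$, and that there is only one such lift.

\begin{nn}{\bf The cobordism category.}
\label{COB}
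A \emph{$k$-chain} consists of compact topological $(d-1)$-manifolds $M_{0},\dots,M_{k}$ and cobordisms $W_{i}$ from $M_{i-1}$ to $M_{i}$, where free boundary is allowed. It comes with germs of collars along the $M_{i}$ and the free boundary. We write $W$ for the union of the chain and $W_{ij}$ for the part between $M_{i}$ and $M_{j}$. For $k=0$ we put $W=M_{0}$ and $TW=\RR\oplus TM_{0}$. Let $\cN_{k}$ be the simplicial groupoid of $k$-chains and of homeomorphisms which are products in the collars. After forgetting the contractible choice of embeddings in Euclidean space, the classifying space of the cobordism category of \cite{GLK}, \cite{RS3} is the realization
$$\cB(\xi)=\big\|\,[k]\mapsto\colim_{W\in\cN_{k}}\Bun(TW,\xi)\,\big\|,$$
where $\Bun$ denotes the space of bundle maps. Labeling the components of chains by elements of finite sets makes $\cB(\xi)$ a connected special $\Gamma$-space. Its spectrum is $\Sigma\bC(\xi)$.

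A $k$-chain with a map to $X$ determines the retractive spaces
\begin{equation}
\label{BMFORMULA}
W_{ij}\cup_{M_{i}}X,\qquad 0\leq i\leq j\leq k,
\end{equation}
which form a $k$-simplex of the $S_{\bullet}$-construction. This defines the B\"okstedt--Madsen map $\beta_{\xi}\colon\bC(\xi)\to\bA(X)$ \cite{BM}, \cite[\S3.2]{RS3}.

As a functor on spaces over $B\Top(d)$, $\bC$ preserves colimits \cite[\S3.1]{RS3}. Natural transformations out of $\bC$ are therefore determined by their restrictions to contractible $X$, where $\alpha$ is an equivalence. It follows that \emph{the space of natural lifts of $\beta$ through $\alpha$ is contractible}. By definition $\chi_{\xi}$ is this lift.

The fibers of a bundle $p$ of compact $d$-manifolds are cobordisms from $\emptyset$ to $\emptyset$, with tautological tangential structures. They give a point of $\lim_{b}\Omega^{\infty}\bC(TE_{b})$. Applying the maps $\chi_{TE_{b}}$ we obtain the lift of $\ehom(p)$ referred to in Theorem \ref{COMPARE}.
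\end{nn}

Let $\cN_{k}^{\delta}$ be the discrete groupoid underlying $\cN_{k}$, and let $\cB^{\delta}(\xi)$ be the $\Gamma$-space defined like $\cB(\xi)$, with $\cN_{k}^{\delta}$ in place of $\cN_{k}$. Replacing in addition $\Bun(TW,\xi)$ by the set $\cE(W,X)$, we get a $\Gamma$-space $\cU(X)$ for each $X\in\cE$. We do not need these $\Gamma$-spaces to be special.

\begin{lemma}
\label{THURSTON}
The map $\cB^{\delta}(\xi)\to\cB(\xi)$ is a homology equivalence at each finite pointed set.
\end{lemma}

\begin{proof}
For a simplicial group $G$ let $\overline{B}G$ be the fiber of $BG^{\delta}\to BG$. It depends only on the identity component of $G$, and an extension of simplicial groups gives a fibration of such spaces. By the theorem of Mather and Thurston \cite{Ma}, \cite{Th}, \cite{Mc}, the space $\overline{B}G$ is acyclic if $G=\Homeo_{c}(N)$ is the group of compactly supported homeomorphisms of the interior $N$ of a compact manifold.

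A chain $W$ is stratified by the manifolds $\partial M_{i}$, the interiors of the $M_{i}$ and of the free boundaries of the $W_{i}$, and the interiors of the $W_{i}$. Filter its automorphism group by the subgroups which fix all strata up to a given dimension. Automorphisms are products in the collars, and isotopies extend over collars. So each filtration quotient is a union of components of $\Homeo_{c}(N)$, where $N$ is the union of the strata of one dimension. Hence $B\cN_{k}^{\delta}\to B\cN_{k}$ is acyclic. The map in the lemma is the realization of base changes of these maps, so it is a homology equivalence.
\end{proof}

\begin{lemma}
\label{EXTEND}
Let $\cU(X)\to\Omega^{\infty}\Sigma\bA(X)$ be the map of $\Gamma$-spaces given by (\ref{BMFORMULA}). A lift $\gamma$ of it to $\Omega^{\infty}\Sigma\bAex(X)$, natural in $X\in\cE$, determines a natural lift $\bar\gamma$ of $\beta$. For a compact $d$-manifold $M$, regarded as a $1$-chain, the value of $\bar\gamma$ on $(M,\mathrm{id}_{TM})$ agrees with the value of $\gamma$ on $(M,\mathrm{id}_{M})$. They agree as lifts, and equivariantly for the automorphisms of $M$ in $\cN_{1}^{\delta}$.
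\end{lemma}

\begin{proof}
For any space $X$ define $\widehat{\cU}(X)$ like $\cU(X)$, with $\Map(W,X)$ in place of $\cE(W,X)$. Left Kan extension from $\cE$ to the $\infty$-category of spaces preserves colimits and takes $\cE(W,-)$ to $\Map(W,-)$. So $\widehat{\cU}$ is the left Kan extension of $\cU$. Formula (\ref{BMFORMULA}) makes sense on $\widehat{\cU}$, and $\gamma$ extends uniquely to a lift of the resulting map. Now consider the natural maps
$$\widehat{\cU}(X)\longleftarrow\cB^{\delta}(\xi)\longrightarrow\cB(\xi).$$
Both commute with the maps given by (\ref{BMFORMULA}). We restrict the lift along the first one. By Lemma \ref{THURSTON} the second one induces an equivalence of diagrams of suspension spectra. Our targets are obtained by applying $\Omega^{\infty}$ to diagrams of spectra, so the lift extends uniquely over $\cB(\xi)$. This map of connected special $\Gamma$-spaces defines $\bar\gamma$. The last assertion holds because $(M,\mathrm{id}_{M})$ and $(M,\mathrm{id}_{TM})$ have the same image in $\widehat{\cU}(M)$.
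\end{proof}

\begin{proof}[Proof of Theorems \ref{COMPARE} and \ref{MAIN2}]
We construct two lifts $\gamma$ as in Lemma \ref{EXTEND}. For $X\in\cE$ the spaces (\ref{BMFORMULA}) are compact ENRs, being adjunction spaces of compact ENRs. By \ref{DWWLIFT} they form a simplex of $S_{\bullet}\Rex(X)$. This construction is natural in $X$ and takes disjoint unions of chains to coproducts, so it defines the first lift.

For the second lift, send a compact ENR $Y$ which is retractive over $X$ to
$$\cofib(\cl{X}\to\cl{Y})\in\cG_{0}(X).$$
By Lemma \ref{DESCENT} this functor preserves pushouts along injective maps and commutes with change of $X$. By Lemma \ref{OBJECT} its composite with $\ell$ is the fiberwise suspension spectrum. Applying it to (\ref{BMFORMULA}) and then applying the map $c$ of Proposition \ref{INDEX} gives the second lift.

By \ref{COB}, both of the resulting lifts of $\beta$ are canonically equivalent to $\chi_{\xi}$. Let $M$ be a compact $d$-manifold and $G$ its automorphism group in $\cN_{1}$. For bundles with structure group $G^{\delta}$ the two lifts give $\etop$ and $\esh$, by Lemma \ref{EXTEND}, \ref{DWWLIFT} and Remark \ref{FLATSH}. So for such bundles $\etop$, $\esh$ and the lift defined by $\chi_{\xi}$ agree.

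By uniqueness of collars $G\simeq\Homeo(M)$, and we have seen that $BG^{\delta}\to BG$ is acyclic. Any bundle with fiber $M$ thus acquires the structure group $G^{\delta}$ after an acyclic base change. This induces an equivalence on spaces of lifts, so the three lifts agree for all bundles of compact manifolds. Theorem \ref{COMPARE} follows.

We may now define $\etop(p):=\esh(p)$ for every ENR family $p$. The image under $c$ of the path of Proposition \ref{SUM} is the path required in Theorem \ref{MAIN2}.
\end{proof}

\section{Bundles of discs}
\label{DISCS}

Throughout this section $d\geq 7$ and $n=d-1$. We write $\chi_{d}\colon\bC_{d}\to\bA(\ast)$ for $\chi_{\xi}$ when $X$ is a point, so that $\bC_{d}$ is built from framed topological manifolds. Its smooth analog $\bC_{d}^{s}$ is equivalent to $\bS$, and the composite $\bC_{d}^{s}\to\bC_{d}\to\bA(\ast)$ is the unit map \cite{Ge}, \cite{RS1}, \cite{RS2}. We will compute the fiber of $\bC_{d}^{s}\to\bC_{d}$ in a range.

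Let $H_{n}$ be the moduli space of smooth $h$-cobordisms on $D^{n}$ which are trivialized over $\partial D^{n}$. It is equivalent to $BP(D^{n})$. Its topological analog $H_{n}^{t}$ is contractible, by the $h$-cobordism theorem and the Alexander trick. The standard framing on the bottom and the sides of an $h$-cobordism extends over it in a contractible space of ways. Rounding corners, we get a commutative square
\begin{equation}
\label{HSQUARE}
\xymatrix{
H_{n}\ar[r]\ar[d] & \Omega^{\infty}\bC_{d}^{s}\ar[d]\\
H_{n}^{t}\ar[r] & \Omega^{\infty}\bC_{d}
}
\end{equation}
Taking vertical fibers and subtracting the class of the trivial $h$-cobordism gives a map
$$\eta_{n}\colon H_{n}\to\Omega^{\infty}\fib(\bC_{d}^{s}\to\bC_{d}).$$

\begin{proposition}
\label{ETA}
The map $\bC_{d}^{s}\to\bC_{d}$ is $2$-connected, and $\eta_{n}$ is $d$-connected.
\end{proposition}

The proof proceeds by restricting to boundaries. For a space $Z$ over $B\Top(n)$, consider the cobordism category of topological $n$-manifolds with $Z$-structure and without free boundary. Let $L(Z)$ be the loop space of its classifying space, and let $MT(Z)$ be the Thom spectrum of the inverse of the $\RR^{n}$-bundle over $Z$. The boundary of a framed topological $d$-manifold has a $V$-structure, where $V=\Top(d)/\Top(n)$. In the smooth case it has a $V^{s}$-structure, where $V^{s}=O(d)/O(n)\cong S^{n}$. We use the following known results.
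\begin{itemize}
\item[(C1)] $L(Z)\simeq\Omega^{\infty}MT(Z)$, naturally in $Z$ \cite[Theorem B and \S7]{GLK}.
\item[(C2)] In both the smooth and the topological case, restriction to the free boundary gives a fiber sequence of classifying spaces. Its fiber, total space and base belong respectively to $d$-manifolds without free boundary, $d$-manifolds with free boundary, and $n$-manifolds without free boundary, the last with the induced tangential structure \cite{Ge}, \cite[\S7.4]{GLK}.
\item[(C3)] Let $m\geq 5$ and let $Z$ be a space over $BO(m)$. Forgetting the smooth structure is an equivalence from the moduli space of smooth $m$-manifolds with $Z$-structure to that of topological $m$-manifolds with $Z$-structure. Here the manifolds are closed, or compact with a prescribed smooth structured boundary. This is smoothing theory \cite[Essay V]{KS}.
\item[(C4)] $\Top(m)/O(m)\to\Top/O$ is $(m+2)$-connected for $m\geq 5$ \cite[Essay V, \S5]{KS}. Hence
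$$F:=\fib(V^{s}\to V)\simeq\fib\big(\Top(n)/O(n)\to\Top(d)/O(d)\big)$$
is $(n+1)$-connected.
\end{itemize}

For a pointed space $Z$ over $B\Top(n)$, let $D(Z)$ be the moduli space of topological $n$-discs with boundary $S^{n-1}$ and with a $Z$-structure which near the boundary is given by the standard framing and the basepoint. Such a disc is a morphism in the cobordism category. Composing it with the inverse of the standard disc defines a natural map $D(Z)\to L(Z)$. By the Alexander trick,
\begin{equation}
\label{ALEX}
D(Z)\simeq\Omega^{n}\fib(Z\to B\Top(n)).
\end{equation}

\begin{lemma}
\label{CARTESIAN}
Restriction to the free boundary, and to the top face of an $h$-cobordism, give cartesian squares
$$\xymatrix{
\Omega^{\infty}\bC_{d}^{s}\ar[r]\ar[d] & L(V^{s})\ar[d] & & H_{n}\ar[r]\ar[d] & D(V^{s})\ar[d]\\
\Omega^{\infty}\bC_{d}\ar[r] & L(V) & & H_{n}^{t}\ar[r] & D(V)
}$$
\end{lemma}

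\begin{proof}
By (C3), the spaces $L(V^{s})$ and $D(V^{s})$ agree with their smooth versions. The forgetful map between the two fiber sequences of (C2) is an equivalence on fibers, by (C3) for framings. Looping gives the first square. In the second square the horizontal fibers are the moduli spaces of smooth, respectively topological, framed contractible $d$-manifolds with a prescribed smooth framed boundary. These agree by (C3).
\end{proof}

\begin{lemma}
\label{TRIVIAL}
Let $Z$ be a pointed space with the trivial $\RR^{n}$-bundle. The map
$$\Omega^{n}Z\simeq\fib(D(Z)\to D(\ast))\longrightarrow\fib(L(Z)\to L(\ast))\simeq\Omega^{n}\Omega^{\infty}\Sigma^{\infty}Z$$
is, up to sign, the stabilization map.
\end{lemma}

\begin{proof}
The map is natural in $Z$. By the Yoneda lemma it is determined by the image of the identity of $S^{n}$ in $\pi_{n}^{s}(S^{n})=\ZZ$, and we must show that this image is a generator. By gluing on the complement of a disc in the framed torus $T^{n}$, we can write it as $[T^{n},\kappa]-[T^{n},\mathrm{const}]$, where $\kappa\colon T^{n}\to S^{n}$ has degree one. By (C3) we may compute in the smooth cobordism category. There the Pontryagin--Thom map of \cite{GMTW}, the Hurewicz map and the Thom isomorphism give a homomorphism $\pi_{0}L(Z)\to H_{n}(Z;\ZZ)$ which sends a closed manifold to its fundamental class. It takes our element to $1$.
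\end{proof}

\begin{proof}[Proof of Proposition \ref{ETA}]
The functor $MT$ preserves pushouts and lowers the connectivity of maps by at most $n$. By (C4) the map $L(V^{s})\to L(V)$ is therefore $2$-connected, and the first claim follows from Lemma \ref{CARTESIAN}.

The boundary of an $h$-cobordism on $D^{n}$ is the union of its top face and a fixed disc. So Lemma \ref{CARTESIAN} identifies $\eta_{n}$ with the lower map in the square
$$\xymatrix{
\fib(D(F)\to D(\ast))\ar[r]\ar[d] & \fib(L(F)\to L(\ast))\ar[d]\\
\fib(D(V^{s})\to D(V))\ar[r] & \fib(L(V^{s})\to L(V))
}$$
This square is induced by the cartesian square of spaces over $B\Top(n)$ with vertices $F$, $\ast$, $V^{s}$ and $V$. In particular the $\RR^{n}$-bundle over $F$ is trivialized.

The left map is an equivalence by (\ref{ALEX}). Since $F$ is $(n+1)$-connected, Lemma \ref{TRIVIAL} and the Freudenthal theorem show that the upper map is $(n+3)$-connected.

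It remains to examine the right map. The space $V$ is $(n-1)$-connected. The fiber of the map from the mapping cone $V^{s}\cup CF$ to $V$ is the join $F\ast\Omega V$, which is $(2n+1)$-connected. Thus $V^{s}\cup CF\to V$ is $(2n+2)$-connected, and the total cofiber of the square of Thom spectra has no homotopy below degree $n+3$. The desuspension of this total cofiber is the cofiber of
$$\fib(MT(F)\to MT(\ast))\to\fib(MT(V^{s})\to MT(V)).$$
So the right map is $(n+1)$-connected, and hence so is $\eta_{n}$.
\end{proof}

\section{Universality of the Euler characteristic}
\label{UNIVERSAL}

To prove Theorem \ref{UNIV} we let the dimension tend to infinity. We show that $\chi_{d}$ is eventually onto in each degree, and then use finite generation.

Let $H_{\infty}=\colim_{n}H_{n}\simeq B\mathcal P(\ast)$, where the stabilization maps multiply by an interval. Put $Q_{k}=\mathrm{coker}(\pi_{k}\bS\to\pi_{k}\bA(\ast))$. By the stable parametrized $h$-cobordism theorem and Waldhausen's splitting \cite{WJR}, the unit $\bS\to\bA(\ast)$ is split injective and $\pi_{k-1}H_{\infty}$ is isomorphic to $Q_{k}$. We use only the existence of such an isomorphism. The groups $Q_{k}$ are finitely generated \cite{Dw}, and $Q_{0}=Q_{1}=0$.

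Since the unit is split injective, so is $\bC_{d}^{s}\to\bC_{d}$. For $k\geq 2$ we thus have homomorphisms
\begin{equation}
\label{TN}
t_{n}\colon\pi_{k-1}H_{n}\xrightarrow{\ \eta_{n}\ }\pi_{k}\bC_{d}/\pi_{k}\bS\xrightarrow{\ \chi_{d}\ }Q_{k}.
\end{equation}
By Proposition \ref{ETA} the first arrow is an isomorphism for $k\leq d$.

\begin{lemma}
\label{STABLE}
The maps $t_{n}$ commute with stabilization, and so define $t_{\infty}\colon\pi_{k-1}H_{\infty}\to Q_{k}$.
\end{lemma}

\begin{proof}
The composite $H_{n}^{t}\to\Omega^{\infty}\bC_{d}\to A(\ast)$ factors through the moduli space of contractible homotopy types, which is contractible. So $t_{n}$ has a description in smooth terms. It is induced by the map from $H_{n}$ to the fiber of $\Omega^{\infty}\bC_{d}^{s}\to A(\ast)$ over $\ehom(\ast)$ which sends $W$ to its class, together with the path given by the homotopy equivalence $W\to\ast$.

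For a smooth framed chain $W$ choose a smooth function $v\colon W\to[0,\infty)$ which vanishes exactly on the free boundary, has nonzero derivative there, and is independent of the collar coordinate near each $M_{i}$. These choices form a convex set. Put
$$W'=\{(w,s)\in W\times\RR\mid s^{2}\leq v(w)\}.$$
This is a smooth framed chain of dimension $d+1$, namely $W\times[-1,1]$ with rounded corners. The projections $W'_{ij}\to W_{ij}$ are homotopy equivalences for all $i\leq j$. By (\ref{BMFORMULA}) we obtain a map $\Omega^{\infty}\bC_{d}^{s}\to\Omega^{\infty}\bC_{d+1}^{s}$ over $A(\ast)$. On $h$-cobordisms this construction is the stabilization map, and it respects the paths given by $W'\to W\to\ast$. On $\pi_{k-1}$ of the fibers it induces the identity of $Q_{k}$, because it commutes with the surjective boundary maps from $\pi_{k}A(\ast)$.
\end{proof}

The next lemma uses the converse Riemann--Roch theorem of \cite[\S10]{DWW}. This states that a fibration $p$ over a finite complex, with finitely dominated fibers, is fiber homotopy equivalent to a bundle of compact topological manifolds whenever $\ehom(p)$ lifts to $\Aex(p)$.

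\begin{lemma}
\label{ONTO}
Let $k\geq 2$ and $x\in\pi_{k}\bA(\ast)$. Then $x$ lies in the image of $\chi_{d}$ for all sufficiently large $d$.
\end{lemma}

\begin{proof}
Let $G_{g,m}$ be the monoid of pointed homotopy self-equivalences of $\bigvee_{g}S^{m}$. By \cite[Theorem 2.2.1]{Wa3} the canonical map from $\colim_{g,m}BG_{g,m}$ to the base component of $A(\ast)$ is a plus construction, so it is acyclic. Its pullback along $x$ is an acyclic map $\widetilde B\to S^{k}$, and hence a stable equivalence. A stable inverse factors through a finite connected subcomplex $B\subseteq\widetilde B$. We get a map $s\colon\Sigma^{k}\bS\to\Sigma^{\infty}B$ whose composite with $\Sigma^{\infty}B\to\Sigma^{k}\bS$ is the identity.

The map from $B$ to the colimit factors through some $BG_{g,m}$, and we may take $m$ even with $m>\dim B+1$. Let $p\colon E\to B$ be the associated fibration with fiber $Y=\bigvee_{g}S^{m}$. In view of the cofiber sequence $S^{0}\to Y_{+}\to Y$, the image of $\ehom(p)$ in $\Map(B,A(\ast))$ differs by a constant from $B\to S^{k}\xrightarrow{x}A(\ast)$.

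The maps from $\Aex(Y)$ and $A(Y)$ to $A(\ast)$ are both $m$-connected, the second by \cite[\S2]{Wa1}. So $\alpha\colon\Aex(Y)\to A(Y)$ is $(m-1)$-connected, and $\ehom(p)$ lifts by obstruction theory. We may therefore assume that $p$ is a bundle of compact topological manifolds.

Its vertical tangent microbundle has a stable inverse, which can be represented by a disc bundle over $E$ \cite{Br}. Replace $E$ by the total space of this disc bundle, and then by its product with any sufficiently large disc. The fiber homotopy type is unchanged, and the vertical tangent bundle becomes trivial. A framing now gives a map $B\to\Omega^{\infty}\bC_{d}$. Subtract its value at the basepoint and pass to the adjoint $\Sigma^{\infty}B\to\bC_{d}$. The composite of this map with $s$ is an element of $\pi_{k}\bC_{d}$ which maps to $x$.
\end{proof}

\begin{proposition}
\label{EXACT}
Let $d\geq 7$. The map $\chi_{d}$ is bijective on $\pi_{0}$ and $\pi_{1}$. For $2\leq k\leq d$, the kernel and cokernel of $\pi_{k}\chi_{d}$ are isomorphic to those of $\pi_{k-1}H_{d-1}\to\pi_{k-1}H_{\infty}$.
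\end{proposition}

\begin{proof}
The first claim follows from Proposition \ref{ETA} and $Q_{0}=Q_{1}=0$. By Lemma \ref{ONTO} and Proposition \ref{ETA} the map $t_{\infty}$ is onto. Its source and target are isomorphic finitely generated abelian groups, so it is an isomorphism. For $k\leq d$, Lemma \ref{STABLE} therefore identifies the second arrow of (\ref{TN}) with $\pi_{k-1}H_{d-1}\to\pi_{k-1}H_{\infty}$. That arrow has the same kernel and cokernel as $\pi_{k}\chi_{d}$, by the snake lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{UNIV}]
The source and target of $\chi_{\xi}$ preserve colimits in $\xi$. So $\chi_{\xi}$ is a colimit, indexed by $X$, of maps equivalent to $\chi_{d}$. It is thus at least as connected as $\chi_{d}$, both integrally and rationally. Since $H_{n}\simeq BP(D^{n})$, the first assertion follows from Proposition \ref{EXACT}, and so does its rational version.

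By Igusa's theorem \cite{Ig1}, $P(D^{n})\to\mathcal P(\ast)$ is $j$-connected if $n\geq\max(2j+7,3j+4)$. Taking $n=d-1$ and $j=k-2$ gives 1). Krannich and Randal-Williams proved that this map is rationally $(n-4)$-connected for $n\geq 10$ \cite[Corollary B]{KRW}, which gives 2).

For 3), write $d=2m+2$ with $m\geq 6$. By \cite[Theorem A]{KRW},
$$\pi_{2m-2}B\Diff_{\partial}(D^{2m+1})_{\QQ}\cong\QQ\oplus K_{2m-1}(\ZZ)_{\QQ},\qquad \pi_{2m-3}B\Diff_{\partial}(D^{2m+2})_{\QQ}=0.$$
The fiber sequence $\Diff_{\partial}(D^{2m+2})\to P(D^{2m+1})\to\Diff_{\partial}(D^{2m+1})$ shows that $(\pi_{2m-2}H_{d-1})_{\QQ}$ maps onto the first of these groups. On the other hand $(\pi_{2m-2}H_{\infty})_{\QQ}\cong K_{2m-1}(\ZZ)_{\QQ}$, since $A(\ast)\to K(\ZZ)$ is a rational equivalence \cite{Wa1}. Counting dimensions and applying Proposition \ref{EXACT}, we see that $\chi_{d}$ is not rationally injective in degree $2m-1=d-3$.
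\end{proof}

\begin{proof}[Proof of Corollary \ref{CLASSIFY}]
A $k$-connected map of spectra induces a bijection on homotopy classes of maps into any spectrum whose homotopy vanishes in degrees $\geq k$. This gives the first claim. The second follows in the same way from part 2) of Theorem \ref{UNIV}, because by Borel's computation $\pi_{\ast}\bA(\ast)_{\QQ}\cong K_{\ast}(\ZZ)_{\QQ}$ is $\QQ$ in degrees $0,5,9,13,\dots$ and zero otherwise.
\end{proof}

\section{The sum formula for Reidemeister torsion}
\label{TORSION}

It remains to lift the path of Theorem \ref{MAIN2} to $\Phi^{t}_{\rho}(p)$. This is possible because the path was built from cofiber sequences, all of whose terms are now acyclic.

\begin{proof}[Proof of Theorem \ref{MAIN}]
For an ENR family $p$ with $\rho$-acyclic fibers, define $\ttop(p)$ by applying \ref{TORSIONDEF} to the lift $\esh(p)$. This is compatible with pullbacks. In Section \ref{FLAT} we identified $\esh$ with $\etop$ as lifts of $\ehom$, so for bundles of compact manifolds we recover the torsion of \cite{DWW} and \cite{BD}.

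Let $\cG^{\rho}(p)\subseteq\cG(p)$ be the kernel of the exact functor
$$\cG(p)\xrightarrow{\ \ell\ }\cA(p)\xrightarrow{\ L_{\rho}\ }\Perf(R)^{B}.$$
It is a full stable subcategory. On it the composite functor is canonically zero, so the square (\ref{SQUARE}) yields an infinite loop map
$$c^{\rho}\colon K(\cG^{\rho}(p))\to\Phi^{t}_{\rho}(p)$$
which covers $c$. It commutes with $j_{\ast}$ for every fiberwise map $j\colon E'\to E$ of ENR families, where $E'$ is given the local system $j^{\ast}\rho$. The object $\cl{p}$ lies in $\cG^{\rho}(p)$ exactly when the fibers of $p$ are $\rho$-acyclic, and then $c^{\rho}\cl{p}=\ttop(p)$.

Now let $\{p_{S}\}$ be a decomposition as in the theorem. The objects $j_{S\ast}\cl{p_{S}}$ with $S\neq\emptyset$ lie in $\cG^{\rho}(p)$. Hence so does every stage of the filtration in the proof of Proposition \ref{SUM}, including $\cl{p}$ itself. The fibers of $p$ are therefore $\rho$-acyclic, and the same filtration defines a path in $K(\cG^{\rho}(p))$ from $\cl{p}$ to $\sum_{S\neq\emptyset}(-1)^{|S|-1}j_{S\ast}\cl{p_{S}}$. Its image under $c^{\rho}$ is the required path.
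\end{proof}

\end{document}
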